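\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}

\newcommand{\K}{\mathbb{K}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\whL}{\widehat{L}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[A direct proof of discretisation]{A direct proof of discretisation for $K$-theory spectra of independent ample groupoids}
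\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti\~nas and Li proved that the $K$-theory spectrum $\K\fB_G$ of an independent ample groupoid $G$ agrees with that of the associated discrete groupoid. Their argument rests on two earlier theorems about groupoid homology. We give a short proof, in the same generality, that uses no homology. A variant of Quillen's Theorem~A reduces the statement to the invertibility of the zeta matrix of a finite poset.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this note is the spectrum $\K\fB_G$ that Li \cite{Li} attached to an ample groupoid $G$, by applying Segal's construction to a permutative category $\fB_G$ of compact open bisections. The groupoid is \emph{independent} if it has the form $G=S\ltimes\whL$, where $S$ is an inverse semigroup acting on a locally finite weak semilattice $L$ and $\whL$ is the space of characters. Universal groupoids of inverse semigroups are the basic examples. The same data give a discrete groupoid $G_d=S\ltimes L^\times$ and a permutative functor $\Phi\colon\fB_{G_d}\to\fB_G$, which replaces an element $l$ by the compact open set $\whL(l)$. Corti\~nas and Li \cite[\S 5]{CL} showed that \emph{discretisation} always holds for this invariant, that is, $\K\Phi$ is a weak equivalence. This is the general discretisation theorem of their paper, item i) of its introduction, and it is the result we reprove (Theorem~\ref{thm:main}). As in \cite{CL}, there is no Hausdorffness or countability assumption on $G$.

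Discretisation originates in the work of Cuntz, Echterhoff and Li on operator $K$-theory \cite{CEL}. For groupoid homology it was proved by Miller; see \cite[Example 3.10]{Mil} for semilattices and \cite[\S 4.1]{LM} for weak semilattices. The proof in \cite{CL} combines this with Li's theorem that the homology of $\K\fB_G$ is the homology of $G$ \cite[Theorem 4.18]{Li}. To do so, one goes back through the proof of Li's theorem and checks that each step is natural for a class of functors containing $\Phi$.

Our proof needs neither of these theorems. We admit noninvertible morphisms into the source and target of $\Phi$, so that $\oplus$ becomes a coproduct, and then argue in three steps.
\begin{itemize}
\item[i)] A functor that preserves sums induces an equivalence on $K$-theory if its comma categories are contractible and it induces such an equivalence on every slice (Proposition~\ref{prop:crit}).
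\item[ii)] The comma categories of $\Phi$ are cofiltered, because characters are directed sets (Lemma~\ref{lem:comma}).
\item[iii)] On a slice the semigroup disappears, and $\Phi$ becomes a directed union of maps given by zeta matrices of finite posets (Lemma~\ref{lem:slice}).
\end{itemize}
The finite posets in iii) usually cannot be chosen $S$-invariant. This causes no trouble, since i) allows us to treat one slice at a time.

Each step has antecedents. The proof of i) is the bisimplicial argument for Quillen's Theorem~A \cite{Qui}, applied to the bar construction; Theorem~A is also a tool in \cite{Li}. Writing a $K$-theory spectrum as a homotopy colimit follows Thomason \cite{Tho}. A close relative of i) and ii) is the homotopy orbit theorem for scissors congruence $K$-theory of \cite{BGMMZ}. The category in ii) is modelled on the one Loganathan \cite{Log} associated to an inverse semigroup. The triangular change of basis in iii) goes back to Solomon \cite{Sol}. It is used in \cite{Ste,CEL}, and in \cite[\S 4.1]{CL} for Steinberg algebras of proper groupoids.

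Section~\ref{sec:prelim} fixes notation and lists the three standard facts from homotopy theory on which the proof relies. Section~\ref{sec:crit} contains step i), and Section~\ref{sec:disc} contains steps ii) and iii) and the theorem. We do not revisit the results of \cite{CL} on Steinberg algebras, excision or continuity.

Throughout, categories are small, permutative functors are strict, and lists are finite and may be empty.

\section{Preliminaries}\label{sec:prelim}

\subsection{Weak semilattices and characters}
We follow \cite[\S 2.1]{LM}. A \emph{weak semilattice} is a poset $L$ with a least element $0$ in which any $k,l$ have a finite set $k\downarrow l$ of maximal common lower bounds, and every common lower bound lies below one of these. A subset $F$ is \emph{$\downarrow$-closed} if $k\downarrow l\subseteq F$ whenever $k,l\in F$. We assume that $L$ is \emph{locally finite}: every finite subset lies in a finite $\downarrow$-closed one. Put $L^\times=L\setminus\{0\}$.

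We identify characters with their supports. Thus $\whL$ consists of the nonempty subsets $\chi\subseteq L^\times$ such that, for all $k,l\in L$,
\[
k,l\in\chi\iff \chi\cap(k\downarrow l)\neq\emptyset,
\]
and it carries the topology induced from $\{0,1\}^L$. Characters are upward closed and downward directed. For $l\in L^\times$, the open set $\whL(l)=\{\chi: l\in\chi\}$ contains the principal character $(l{\uparrow})=\{k:k\ge l\}$. It is compact, being cut out of $\{0,1\}^L$ by conditions that each involve finitely many coordinates.

\subsection{Actions and germs}
Let an inverse semigroup $S$ act on $L$ by order isomorphisms between downsets $\dom(s)$ which cover $L$. An element $s$ is defined at $\chi\in\whL$ if $\chi$ meets $\dom(s)$, and then $s\chi$ is the upward closure of $s(\chi\cap\dom(s))$. We have $s\whL(l)=\whL(sl)$ for $0\ne l\in\dom(s)$. Form the groupoids of germs
\[
G=S\ltimes\whL,\qquad G_d=S\ltimes L^\times.
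\]
In both, $[s,x]$ is an arrow from $x$ to $sx$, and $[s,x]=[t,x]$ if and only if some $r\le s,t$ is defined at $x$. The groupoid $G_d$ is discrete. The topology of $G$ has as a basis the sets $\{[s,\chi]:\chi\in U\}$, where $U$ is an open set on which $s$ is defined.

A statement holds \emph{for small $k\in\chi$} if it holds for all $k\in\chi$ below some fixed element of $\chi$. As $\chi$ is directed, finitely many such statements can be satisfied by a single $k$.

\begin{lem}\label{lem:germ}\leavevmode
\begin{itemize}
\item[i)] If $l\in s\chi$, then $k\in\dom(s)$ and $sk\le l$ for small $k\in\chi$.
\item[ii)] If $[s,\chi]=[t,\chi]$, then $[s,k]=[t,k]$ for small $k\in\chi$.
\item[iii)] If $[s,l]=[t,l]$, then $[s,k]=[t,k]$ for $0\ne k\le l$, and $[s,\chi]=[t,\chi]$ for $\chi\in\whL(l)$.
\end{itemize}
\end{lem}
\begin{proof}
Part i) follows from the definition of $s\chi$. For ii), take $r\le s,t$ defined at $\chi$; then $k\in\dom(r)$ for small $k\in\chi$. For iii), an element $r\le s,t$ defined at $l$ is also defined at all the $k$ and $\chi$ in question.
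\end{proof}

\subsection{\texorpdfstring{$K$}{K}-theory of permutative categories}
The nerve $N\fB$ of a permutative category $\fB$ is a simplicial monoid. Let $\B\fB$ be its classifying space, the diagonal of the bar construction. Its set of $n$-simplices is $(N_n\fB)^n$. We use the following facts.
\begin{itemize}
\item[(K)] Segal's spectrum $\K\fB$ is connective, and $K_n(\fB):=\pi_n\K\fB$ is naturally isomorphic to $\pi_{n+1}\B\fB$ for $n\ge0$. This is the usual description of its infinite loop space as the group completion $\Omega|\B\fB|$; see \cite{Seg,May}.
\item[(R)] A map of bisimplicial sets which is a weak equivalence in each degree of one of the two variables induces a weak equivalence of diagonals \cite[Theorem B.2]{BF}.
\item[(C)] The nerve of a category is contractible if the category has an initial object, or if it is cofiltered, meaning that every finite diagram in it admits a cone \cite[\S 1]{Qui}.
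\end{itemize}
Call a permutative functor $\Psi$ a \emph{$K$-equivalence} if $\K\Psi$ is a weak equivalence. By (K), this happens exactly when $\B\Psi$ is a weak equivalence. The functor $\B$ commutes with finite products and directed unions, so $K_n$ takes these to products and direct limits. By (R), a permutative functor that is an equivalence of categories is a $K$-equivalence.

\section{A criterion for \texorpdfstring{$K$}{K}-equivalences}\label{sec:crit}

A permutative category $\cE$ \emph{has sums} if its unit $0$ is initial and the resulting maps $u\to u\oplus u'\leftarrow u'$ always form a coproduct. Write $\cE^{\simeq}$ for the subcategory of isomorphisms.

For an object $v$, the \emph{slice} $\cE_v$ is the groupoid of pairs $(u,\alpha\colon u\to v)$ and isomorphisms over $v$. It is permutative, with
\[
(u,\alpha)\oplus(u',\alpha')=\bigl(u\oplus u',\,(\alpha,\alpha')\bigr).
\]
A morphism $v\to v'$ induces a permutative functor $\cE_v\to\cE_{v'}$, and these functors commute with the forgetful functors to $\cE^\simeq$.

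Let $\Psi\colon\cI\to\cE$ be a permutative functor between categories with sums. It induces permutative functors $\Psi_i\colon\cI_i\to\cE_{\Psi i}$, natural in $i\in\cI$. For $u\in\cE$, let $u/\Psi$ be the comma category of pairs $(i,\,u\to\Psi i)$; its morphisms come from all morphisms of $\cI$.

\begin{prop}\label{prop:crit}
Suppose that $N(u/\Psi)$ is contractible for every $u\in\cE$, and that $\Psi_i$ is a $K$-equivalence for every $i\in\cI$. Then $\Psi\colon\cI^\simeq\to\cE^\simeq$ is a $K$-equivalence.
\end{prop}
\begin{proof}
Consider the bisimplicial set
\[
T(\Psi)_{n,q}=\coprod_{i_0\to\dots\to i_q}(\B\cE_{\Psi i_0})_n,
\]
whose diagonal is the homotopy colimit of $i\mapsto\B\cE_{\Psi i}$. The forgetful functors give a map $\diag T(\Psi)\to\B\cE^\simeq$.

An $n$-simplex $\sigma$ of $\B\cE^\simeq$ consists of $n$ chains of isomorphisms. Let $u_\sigma$ be the sum of their last objects. To lift $\sigma$ to $\B\cE_v$ is to choose a morphism to $v$ from the last object of each chain, that is, a single morphism $u_\sigma\to v$. Therefore
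\[
T(\Psi)_{n,\bullet}=\coprod_{\sigma\in(\B\cE^\simeq)_n}N(u_\sigma/\Psi),
\]
and the forgetful map collapses each summand to its index $\sigma$. By the first hypothesis and (R), $\diag T(\Psi)\to\B\cE^\simeq$ is a weak equivalence. The same argument applies to $\id_\cI$, whose comma categories have initial objects. Hence the rows of the commutative square
\[
\xymatrix{\diag T(\id_\cI)\ar[r]\ar[d]&\B\cI^\simeq\ar[d]^{\B\Psi}\\
\diag T(\Psi)\ar[r]&\B\cE^\simeq}
\]
are weak equivalences. For fixed $q$, the map $T(\id_\cI)_{\bullet,q}\to T(\Psi)_{\bullet,q}$ is a disjoint union of the weak equivalences $\B\Psi_{i_0}$. So the left column is a weak equivalence by (R), and thus so is the right one.
\end{proof}

\section{Discretisation for \texorpdfstring{$K$}{K}-theory spectra}\label{sec:disc}

\subsection{Formulating discretisation using categories with sums}\label{ss:form}
Write $d,c$ for the domain and codomain maps of an ample groupoid $H$. The objects of $\fB_H$ are the lists $u=(U_1,\dots,U_m)$ of nonempty compact open subsets of the unit space, and $\oplus$ is concatenation. (Allowing empty entries gives an equivalent category.) A morphism from $u$ to $v=(V_1,\dots,V_n)$ is a matrix $(\sigma_{ji})$ of compact open bisections with
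\[
U_i=\bigsqcup_j d(\sigma_{ji}),\qquad V_j=\bigsqcup_i c(\sigma_{ji}).
\]
Composition is matrix multiplication.

We first enlarge $\fB_G$. Regard $u$ as the compact space $\bigsqcup_i\{i\}\times U_i$, with projection $\pi\colon u\to\whL$. Let $\cE$ have the same objects as $\fB_G$, and let a morphism $u\to v$ be a pair of continuous maps
\[
f\colon u\to v,\quad\gamma\colon u\to G,\qquad\text{with}\quad d\gamma=\pi,\quad c\gamma=\pi f.
\]
The composite of $(f,\gamma)$ followed by $(f',\gamma')$ is $(f'f,\ x\mapsto\gamma'(f(x))\gamma(x))$. Concatenation makes $\cE$ a permutative category with sums. Since $\pi$, $d$ and $c$ are local homeomorphisms, so are $\gamma$ and $f$. Thus $(f,\gamma)$ is invertible exactly when $f$ is bijective. Such pairs correspond to the matrices above, via $\sigma_{ji}=\gamma(U_i\cap f^{-1}V_j)$. Hence $\cE^\simeq=\fB_G$.

Next let $\cI$ be the category of lists in $L^\times$, where a morphism
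\[
\bk=(k_1,\dots,k_m)\longrightarrow\bl=(l_1,\dots,l_n)
\]
consists of a map $\varphi\colon\{1,\dots,m\}\to\{1,\dots,n\}$ and germs $[s_i,k_i]\in G_d$ with $s_ik_i\le l_{\varphi(i)}$. Following it by $(\psi,[t_j,l_j])$ gives $(\psi\varphi,[t_{\varphi(i)}s_i,k_i])$, which is well defined by Lemma~\ref{lem:germ}~iii). Again concatenation makes $\cI$ a permutative category with sums. A morphism is invertible exactly when $\varphi$ is bijective and $s_ik_i=l_{\varphi(i)}$ for all $i$. So $\cI^\simeq$ is the full subcategory of $\fB_{G_d}$ on the lists of singletons, and its inclusion is an equivalence.

Define a permutative functor $\Phi\colon\cI\to\cE$ by
\[
\Phi(l_1,\dots,l_n)=(\whL(l_1),\dots,\whL(l_n)),
\]
sending $(\varphi,[s_i,k_i])$ to the pair
\[
f(i,\chi)=(\varphi(i),s_i\chi),\qquad\gamma(i,\chi)=[s_i,\chi].
\]
This too is well defined by Lemma~\ref{lem:germ}~iii). On $\cI^\simeq$ these are the formulas defining the functor $\Phi\colon\fB_{G_d}\to\fB_G$ of \cite[\S 5]{CL}. To extend them to all of $\fB_{G_d}$, fix a total order on $L^\times$ and replace each finite set by the list of its elements. Whether $\Phi$ is a $K$-equivalence depends only on its restriction to $\cI^\simeq$.

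\subsection{The comma categories}

\begin{lem}\label{lem:comma}
For every $u\in\cE$, the category $u/\Phi$ is cofiltered.
\end{lem}
\begin{proof}
Take a finite, possibly empty, diagram in $u/\Phi$, with objects $\alpha_a=(f_a,\gamma_a)\colon u\to\Phi(\bl_a)$. We first build a cone near a point $x\in u$. Put $\chi=\pi(x)$ and write $\gamma_a(x)=[s_a,\chi]$. Let $l_a$ be the entry of $\bl_a$ whose summand contains $f_a(x)$, so that $l_a\in s_a\chi$. An arrow $\alpha_a\to\alpha_b$ of the diagram takes the entry $l_a$ to the entry $l_b$, by a germ $[t,l_a]$ satisfying $[ts_a,\chi]=[s_b,\chi]$. By Lemma~\ref{lem:germ}~i) and ii), there is one $k\in\chi$ such that
\[
s_ak\le l_a\ \text{ for every object},\qquad [ts_a,k]=[s_b,k]\ \text{ for every arrow}.
\]
Thus the germs $[s_a,k]$ define morphisms $\beta_a\colon(k)\to\bl_a$ in $\cI$ that commute with the arrows of the diagram.

By continuity, $x$ has a compact open neighbourhood $W$ with $\pi(W)\subseteq\whL(k)$, on which each $\gamma_a$ is given by $y\mapsto[s_a,\pi(y)]$ and each $f_a$ stays in one summand. On $W$, therefore, $\alpha_a$ is the map $\pi\colon W\to\whL(k)$, with unit germs, followed by $\Phi(\beta_a)$. This remains true on every subset of $W$.

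By compactness, we can partition $u$ into compact open sets $W_1,\dots,W_r$, each contained in such a neighbourhood. Let $\bk=(k_1,\dots,k_r)$ be the list of the corresponding elements $k$. The maps $W_j\to\whL(k_j)$ assemble to a morphism $u\to\Phi(\bk)$, and the corresponding $\beta_a$ assemble to morphisms $\bk\to\bl_a$. These form a cone on the diagram.
\end{proof}

\subsection{The slices}
Let $\fF$ be the permutative groupoid of the sets $\{1,\dots,r\}$, $r\ge0$, and their permutations.

\begin{lem}\label{lem:slice}
Let $\bl=(l_1,\dots,l_m)\in\cI$ and $v=\Phi(\bl)$. Then $\Phi_{\bl}\colon\cI_{\bl}\to\cE_v$ is a $K$-equivalence.
\end{lem}
\begin{proof}
Let $P=\{(i,k):1\le i\le m,\ 0\ne k\le l_i\}$, where $(i,k)\le(i',k')$ means $i=i'$ and $k\le k'$. For $p=(i,k)\in P$, put $v_p=\{i\}\times\whL(k)\subseteq v$.

\smallskip\noindent\emph{Removing the action.}
Let $\fP\subseteq\cI_{\bl}$ be the full subgroupoid on those morphisms to $\bl$ whose germs are units. Its objects are the lists in $P$, and its morphisms are the permutations that match equal entries. An arbitrary object $(\varphi,[s_j,k_j])$ of $\cI_{\bl}$ is isomorphic, through its own germs, to the list with entries $(\varphi(j),s_jk_j)$. So $\fP\subseteq\cI_{\bl}$ is an equivalence.

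Likewise, let $\fV\subseteq\cE_v$ be the full subgroupoid on those $(f,\gamma)\colon u\to v$ for which $\gamma$ takes values in the units and $f$ maps each summand into a single summand. Its objects are the lists $(W_1,\dots,W_r)$ of nonempty compact open subsets of summands of $v$. Its morphisms are the homeomorphisms $\bigsqcup W_j\to\bigsqcup W'_{j'}$ over $v$. Given an arbitrary $(f,\gamma)\colon u\to v$, partition $u$ into nonempty compact open sets, each of which $f$ embeds in one summand. Then $f$ and $\gamma$ give an isomorphism over $v$ from $u$ to the list of the images. So $\fV\subseteq\cE_v$ is an equivalence too.

It remains to treat the restriction $\fP\to\fV$ of $\Phi_{\bl}$, which sends $(p_1,\dots,p_r)$ to $(v_{p_1},\dots,v_{p_r})$.

\smallskip\noindent\emph{Passing to finite posets.}
Let $F\subseteq L$ be a finite $\downarrow$-closed set containing $l_1,\dots,l_m$, and put $P_F=\{(i,k)\in P:k\in F\}$. For $(i,\chi)\in v$, the finite set $F\cap\chi$ contains $l_i$, and it is downward directed because $F$ is $\downarrow$-closed. Let $k$ be its least element, and set $\mu(i,\chi)=(i,k)\in P_F$. Then $F\cap\chi=F\cap(k{\uparrow})$, so $\mu$ records exactly the index $i$ and the set $F\cap\chi$. The fibres $C_q=\mu^{-1}(q)$, $q\in P_F$, which we call \emph{cells}, therefore form a compact open partition of $v$. The cell $C_{(i,k)}$ is nonempty, as it contains $(i,(k{\uparrow}))$. Moreover
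\begin{equation}\label{eq:cells}
v_p=\bigsqcup_{q\in P_F,\ q\le p}C_q\qquad(p\in P_F).
\end{equation}

Let $\fP_F\subseteq\fP$ be the full subgroupoid on the lists in $P_F$. Let the objects of $\fV_F\subseteq\fV$ be the lists whose entries are unions of cells. For such a list, $\bigsqcup W_j$ is a disjoint union of copies of cells; the morphisms of $\fV_F$ are the homeomorphisms over $v$ that carry each copy onto a copy. Both are permutative subgroupoids, and $\Phi_{\bl}(\fP_F)\subseteq\fV_F$ by \eqref{eq:cells}.

These subgroupoids increase with $F$, and the sets $F$ form a directed system by local finiteness. The union of the $\fP_F$ is $\fP$. To see that the union of the $\fV_F$ is $\fV$, note that a morphism in $\fV$ is specified by finitely many compact open subsets of $v$, namely the part of each $W_j$ that is sent to each $W'_{j'}$. Membership of $(i,\chi)$ in a compact open set depends only on $i$ and finitely many coordinates of $\chi$. So all these sets are unions of cells once $F$ is large. It therefore suffices to show that each $\fP_F\to\fV_F$ is a $K$-equivalence.

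\smallskip\noindent\emph{The zeta matrix.}
For each $q\in P_F$, number the occurrences of $q$, respectively the copies of $C_q$, in order of appearance. This defines permutative equivalences
\[
\fP_F\longrightarrow\fF^{P_F},\qquad\fV_F\longrightarrow\fF^{P_F},
\]
which identify both $K_n(\fP_F)$ and $K_n(\fV_F)$ with $K_n(\fF)^{P_F}$. The inclusion of the $p$-th factor in $K_n(\fP_F)$ is induced by the functor $\fF\to\fP_F$ that sends $\{1,\dots,r\}$ to the list of $r$ copies of $p$. Follow this functor by $\Phi_{\bl}$ and then by the $q$-th component of $\fV_F\to\fF^{P_F}$. By \eqref{eq:cells}, the result is the identity of $\fF$ if $q\le p$, and the zero functor otherwise. Hence $K_n(\fP_F)\to K_n(\fV_F)$ is the map
\[
(a_p)_{p\in P_F}\longmapsto\Bigl(\sum_{p\ge q}a_p\Bigr)_{q\in P_F}.
\]
Its matrix is unitriangular with respect to any linear extension of the order on $P_F$, so it is an isomorphism.
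\end{proof}

\subsection{The discretisation theorem}

\begin{thm}[Corti\~nas--Li]\label{thm:main}
Let an inverse semigroup $S$ act on a locally finite weak semilattice $L$. Then
\[
\K\Phi\colon\K\fB_{S\ltimes L^\times}\longrightarrow\K\fB_{S\ltimes\whL}
\]
is a weak equivalence.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:comma}, (C) and Lemma~\ref{lem:slice}, the functor $\Phi\colon\cI\to\cE$ satisfies the hypotheses of Proposition~\ref{prop:crit}. So $\cI^\simeq\to\cE^\simeq=\fB_G$ is a $K$-equivalence. The inclusion $\cI^\simeq\subseteq\fB_{G_d}$ is an equivalence by \S\ref{ss:form}, and the theorem follows.
\end{proof}

We also recover the splitting stated in \cite[\S 5]{CL}. Write $S_l$ for the isotropy group of $G_d$ at $l$.

\begin{coro}
There is a weak equivalence $\K\fB_{S\ltimes\whL}\simeq\bigvee_{[l]\in S\backslash L^\times}\Sigma^\infty(BS_l)_+$.
\end{coro}
\begin{proof}
By the Barratt--Priddy--Quillen--Segal theorem, the $K$-theory spectrum of the free permutative category on a category $\mathcal C$ is $\Sigma^\infty(B\mathcal C)_+$ \cite[Lemma 2.5]{Tho}. Now $\cI^\simeq$ is the free permutative category on $G_d$, and $G_d$ is equivalent to the disjoint union of the groups $S_l$, one for each orbit. Apply Theorem~\ref{thm:main}.
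\end{proof}

\begin{thebibliography}{BGMMZ}

\bibitem[BGMMZ]{BGMMZ} A.~M. Bohmann, T.~Gerhardt, C.~Malkiewich, M.~Merling and I.~Zakharevich, \emph{A trace map on higher scissors congruence groups}, arXiv:2303.08172.

\bibitem[BF]{BF} A.~K. Bousfield and E.~M. Friedlander, \emph{Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets}, Lecture Notes in Math. 658, Springer, 1978, 80--130.

\bibitem[CL]{CL} G.~Corti\~nas and X.~Li, \emph{Discretisation in algebraic $K$-theory of independent ample groupoids and their Steinberg algebras}, arXiv:2610.38791.

\bibitem[CEL]{CEL} J.~Cuntz, S.~Echterhoff and X.~Li, \emph{On the $K$-theory of crossed products by automorphic semigroup actions}, Q. J. Math. 64 (2013), 747--784.

\bibitem[Li]{Li} X.~Li, \emph{Ample groupoids, topological full groups, algebraic $K$-theory spectra and infinite loop spaces}, arXiv:2209.08087.

\bibitem[LM]{LM} X.~Li and A.~Miller, \emph{Discretisation and independent resolutions of ample groupoids}, arXiv:2606.21761.

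\bibitem[Log]{Log} M.~Loganathan, \emph{Cohomology of inverse semigroups}, J. Algebra 70 (1981), 375--393.

\bibitem[May]{May} J.~P. May, \emph{The spectra associated to permutative categories}, Topology 17 (1978), 225--228.

\bibitem[Mil]{Mil} A.~Miller, \emph{Ample groupoid homology and \'etale correspondences}, arXiv:2304.13473.

\bibitem[Qui]{Qui} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem[Seg]{Seg} G.~Segal, \emph{Categories and cohomology theories}, Topology 13 (1974), 293--312.

\bibitem[Sol]{Sol} L.~Solomon, \emph{The Burnside algebra of a finite group}, J. Combinatorial Theory 2 (1967), 603--615.

\bibitem[Ste]{Ste} B.~Steinberg, \emph{A groupoid approach to discrete inverse semigroup algebras}, Adv. Math. 223 (2010), 689--727.

\bibitem[Tho]{Tho} R.~W. Thomason, \emph{First quadrant spectral sequences in algebraic $K$-theory via homotopy colimits}, Comm. Algebra 10 (1982), 1589--1668.

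\end{thebibliography}

\end{document}
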